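\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Rs}{\mathbb{R}}
\newcommand{\Go}{\mathcal{G}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Eo}{\mathcal{E}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\Do}{\mathcal{D}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title{Green's function of the heat operator with a general real potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Green's function of the heat operator with a real potential on the plane is constructed from a single complex solution with monotone phase. No decay, smallness or soliton structure is assumed. After normalization by this solution, the Green's function is bounded away from its pole by a constant that depends only on data near the pole. If these data are uniformly controlled, it is unique and decays with an explicit exponent. In particular, for any bounded real potential, one Jost solution with a bounded logarithmic correction yields a bounded Green's function. For all totally nonnegative solitons the bound is also uniform in the spectral parameter.
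\end{abstract}

\section{Introduction}

The inverse scattering method for the KPII equation \cite{KP}
\begin{equation}
(u_t-6uu_{x_1}+u_{x_1x_1x_1})_{x_1}=-3u_{x_2x_2}
\end{equation}
rests on the heat operator and its dual,
\begin{equation}
\Lo=-\partial_{x_2}+\partial_{x_1}^2-u(x),\qquad \Lo^{\rm d}=\partial_{x_2}+\partial_{x_1}^2-u(x),\qquad x=(x_1,x_2).
\end{equation}
To perturb a nondecaying background $u$ one needs a Green's function,
\begin{equation}
\Lo_x\Go(x,x')=\Lo^{\rm d}_{x'}\Go(x,x')=\delta(x-x'),\label{green}
\end{equation}
that grows no faster than the Jost solution $\Phi=e^{-i\bk x_1-\bk^2x_2}\chi$, where $\bk=\bk_\Re+i\bk_\Im$. That is,
\begin{equation}
G(x,x',\bk)=e^{i\bk(x_1-x_1')+\bk^2(x_2-x_2')}\Go(x,x')\label{Green}
\end{equation}
should be bounded, apart from the unavoidable heat kernel singularity at $x=x'$.

The zero background underlies the theory of decaying potentials \cite{ABF,Wick}. Finite-gap backgrounds were treated in \cite{Grin} and one soliton in \cite{BPPP}. For multisoliton potentials, Boiti, Pempinelli and Pogrebkov \cite{BPP1,BPP2} found $\Go$ explicitly. They showed boundedness when the matrix of the soliton is totally positive, or totally nonnegative with nonzero cyclically consecutive minors. Wu \cite[Proposition 2.1]{Wu1} proved $|G|\le C(1+|x_2-x_2'|^{-1/2})$ for totally positive solitons, and this estimate is the basis of the stability theory in \cite{Wu2}. These constructions use explicit Jost and dual Jost solutions for a continuum of values of the spectral parameter.

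Here we remove the assumption that $u$ is a soliton. Let $u$ be real and let $\Lo\Phi=0$ have one solution without zeros whose argument has a nonvanishing $x_1$-derivative. We prove that there is a Green's function with
\begin{equation}
|\Go(x,x')|\le C\,\frac{|\Phi(x)|}{|\Phi(x')|}\qquad\text{for }|x-x'|\ge2,\label{intro}
\end{equation}
where $C$ depends only on $u$ and $\Phi$ near $x'$ (Theorem~\ref{main}). The potential may even be unbounded. Under uniform hypotheses $\Go$ is unique, and the right-hand side of (\ref{intro}) gains a factor $|x-x'|^{-\alpha}$ with an explicit range of $\alpha$ (Theorem~\ref{decay}). It follows that (\ref{Green}) is bounded and tends to zero for every bounded real potential that has a Jost solution with $\bk_\Re\ne0$ and $\log\chi$ bounded (Corollary~\ref{jost}). Section~\ref{secjost} also gives a class of examples with arbitrary dependence on $x_2$. As a complement, Section~\ref{secsol} proves uniformity in $\bk$ for all totally nonnegative solitons, so that the bound of \cite{BPP1} is contained in our results. For general potentials we do not claim that $\Phi$ always exists, nor that the bounds are uniform as $\bk_\Re\to0$.

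The method is to write real solutions as $\re(\omega\Phi)$ and to observe that $\omega$, as a map of the plane, has nonnegative Jacobian. This is a parabolic counterpart of Bers's pseudoanalytic functions \cite{Bers}. We also use the Cordes method for nondivergence equations \cite{Cordes}, the monotonicity argument for maps with nonnegative Jacobian \cite{VG}, and Morrey's decay estimate \cite{Morrey}. Related ideas for dimer models appear in \cite{CLR,Basok}.

\section{Heat operator and its solutions with monotone phase}

The potential $u$ is always real and $C^\infty$, but no constant below depends on its derivatives. Let $B_r(x')$ be the closed square with centre $x'$ and side $2r$. We use the standard interior estimate \cite{LSU}: if $|u|\le A$ and $\Lo f=g$ (or $\Lo^{\rm d}f=g$) in the interior of $B_r$, then for $r'<r$
\begin{equation}
\sup_{B_{r'}}\bigl(|f|+|\partial_{x_1}f|\bigr)\le C(A,r,r')\bigl(\|f\|_{L^1(B_r)}+\sup_{B_r}|g|\bigr).\label{interior}
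\end{equation}

For a solution $\Phi=|\Phi|e^{i\varphi}$ of $\Lo\Phi=0$ without zeros on $\Rs^2$, put
\begin{equation}
\mu=\partial_{x_1}\Phi/\Phi,\qquad \beta=\im\mu=\partial_{x_1}\varphi .
\end{equation}
We call $\Phi$ \emph{monotone} if $\beta>0$ everywhere. The case $\beta<0$ reduces to this one by complex conjugation. Our constants are expressed through the condition
\begin{equation}
|u|\le A,\qquad|\mu|\le A,\qquad\beta\ge1/A.\label{A}
\end{equation}
It forces $A\ge1$, and for monotone $\Phi$ it holds on every compact set with some $A$. Unless stated otherwise, $C$ denotes constants depending only on $A$.

The equation $\Lo\Phi=0$ reads
\begin{equation}
\partial_{x_2}\log\Phi=\partial_{x_1}\mu+\mu^2-u.\label{ric}
\end{equation}
Average (\ref{ric}) in $x_1$ against a fixed bump function and integrate by parts. This shows that, if (\ref{A}) holds in $B_4(x')$, then
\begin{equation}
|\log\Phi(x)-\log\Phi(x')|\le C,\qquad x\in B_4(x').\label{harnack}
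\end{equation}

For monotone $\Phi$ the map $y(x)=(\varphi(x),x_2)$ is a diffeomorphism of $\Rs^2$ onto an open set $\Omega$, with $dy=\beta\,dx$. We regard functions of $x$ as functions of $y$ and conversely. Subscripts $1,2$ on $h$ and $\omega$ denote derivatives in $y_1,y_2$. The real and imaginary parts of (\ref{ric}) are $\Lo|\Phi|=\beta^2|\Phi|$ and
\begin{equation}
\partial_{x_2}\varphi=\partial_{x_1}^2\varphi+2(\re\mu)\,\partial_{x_1}\varphi.\label{phase}
\end{equation}
Hence for a real function $f=|\Phi|h$,
\begin{equation}
\Lo f=|\Phi|\,\Lambda h,\qquad\Lambda h=\sigma a-h_2,\qquad a=h_{11}+h,\qquad\sigma=\beta^2.\label{model}
\end{equation}
The potential has disappeared. Define
\begin{equation}
\omega=(h-ih_1)e^{-iy_1}=\frac1\Phi\Bigl(f-\frac i\beta(\partial_{x_1}f-f\re\mu)\Bigr).\label{omega}
\end{equation}
Then
\begin{equation}
f=\re(\omega\Phi),\qquad\omega_1=-iae^{-iy_1},\qquad\im(\overline{\omega_1}\,\omega_2)=ah_2.\label{jac}
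\end{equation}
The last expression is the Jacobian of $\omega$. It equals $\sigma a^2\ge0$ wherever $\Lambda h=0$. Adding a constant $c$ to $\omega$ amounts to adding the solution $\re(c\Phi)$ to $f$.

We need two properties of $\omega$. Below, $\osc_B\omega$ is the diameter of $\omega(B)$.

\begin{lemma}\label{local}
Let (\ref{A}) hold in $B_4=B_4(x')$, and let $f$ be real and smooth with $\Lo f=g$ there. Then
\[
\osc_{B_2(x')}\omega\le C\bigl(\|a\|_{L^2(B_4)}+\sup_{B_4}|g|/|\Phi(x')|\bigr).
\]
\end{lemma}

\begin{proof}
Take $x'=0$ and $|\Phi(0)|=1$. Put $\nu(x_2)=\int_{-4}^4|a|\,dx_1$. By (\ref{jac}), $\omega$ varies by at most $A\nu(x_2)$ on each horizontal section of $B_4$.

Let $\epsilon=1/(3A)$. Fix bump functions $\rho_\pm(x_1)\ge0$ of integral $1$, supported in $(0,\epsilon)$ and $(2\epsilon,3\epsilon)$ respectively for $\rho_-$ and $\rho_+$. Put $P_\pm(x_2)=\int\Phi\rho_\pm\,dx_1$. Between the two supports $\varphi$ increases by an amount in $[\epsilon/A,1]$. With (\ref{harnack}) this gives $|P_\pm|\le C$ and $\im(\overline{P_-}P_+)\ge1/C$. So the two equations
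\[
\re\bigl(c(x_2)P_\pm(x_2)\bigr)=\int f\rho_\pm\,dx_1
\]
determine a complex function $c(x_2)$. Since $f=\re(\omega\Phi)$, it satisfies $|\omega(x)-c(x_2)|\le C\nu(x_2)$ in $B_4$. Differentiating in $x_2$ and using the equations for $f$ and $\Phi$, we get
\[
\re(c'P_\pm)=\int\bigl(f-\re(c\Phi)\bigr)(\rho_\pm''-u\rho_\pm)\,dx_1-\int g\rho_\pm\,dx_1 .
\]
Thus $|c'|\le C(\nu+\sup|g|)$, and so $\|\omega-c(0)\|_{L^1(B_4)}\le C(\|a\|_{L^2(B_4)}+\sup|g|)$. Now apply (\ref{interior}) and (\ref{omega}) to $f-\re(c(0)\Phi)$.
\end{proof}

\begin{lemma}\label{hull}
Let $\sigma>0$ and $h$ be real smooth functions on the whole $y$-plane. Suppose that $\Lambda h=0$ outside a nonempty compact set $E$ and that $\omega\to0$ at infinity. Then $0$ and all values of $\omega$ outside $E$ lie in the convex hull of $\omega(\partial E)$.
\end{lemma}

\begin{proof}
For real $\gamma$ write $e^{i\gamma}\omega=P+iQ$ and let $m=\max_{\partial E}P$. It suffices to show that $P\le m$ outside $E$, since $0\le m$ then follows by passing to infinity.

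Suppose that $P(y^0)>m$ with $y^0\notin E$. Choose $m<m'<m''<P(y^0)$ with $0\notin[m',m'']$. The open set
\[
U=\{y\notin E:\ m'<P(y)<m''\}
\]
is bounded, and its closure does not meet $E$. It is nonempty, because it meets the segment from $y^0$ to a nearest point of $E$.

Let $F$ be smooth, zero on $(-\infty,m']$, constant on $[m'',\infty)$, with $F'>0$ in between. The form $F(P)\,dQ$ on $\Rs^2\setminus E$ vanishes near $\partial E$ and equals the exact form $F(0)\,dQ$ near infinity. By Stokes' theorem and (\ref{jac}),
\[
0=\int_UF'(P)\,dP\wedge dQ=\int_UF'(P)\,\sigma a^2\,dy .
\]
Hence $a=0$ and $\omega_1=0$ in $U$. So $P$ is constant on any maximal horizontal segment in $U$. But at the ends of such a segment $P$ equals $m'$ or $m''$, a contradiction.
\end{proof}

\section{Green's function}

Let $\theta$ be the step function and
\[
\Gamma(x)=\theta(x_2)(4\pi x_2)^{-1/2}e^{-x_1^2/4x_2}\ \text{ for }x\in B_1(0),\qquad\Gamma(x)=0\ \text{ otherwise}.
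\]

\begin{theorem}\label{main}
Let $u$ be any real smooth potential and $\Phi$ a monotone solution. There is a real solution $\Go(x,x')$ of (\ref{green}), locally integrable and smooth for $x\ne x'$, with the following property. Whenever (\ref{A}) holds in $B_4(x')$,
\begin{equation}
|\Go(x,x')|\le C(A)\,\frac{|\Phi(x)|}{|\Phi(x')|}\bigl(1+\Gamma(x-x')\bigr)\qquad\text{for all }x\ne x'.\label{bound}
\end{equation}
\end{theorem}

We first invert $\Lo$ on real test functions.

\begin{lemma}\label{inverse}
There is a linear map $S:C_0^\infty(\Rs^2)\to C^\infty(\Rs^2)$ with $\Lo Sg=S\Lo g=g$, such that the functions $h,a,\omega$ associated with $f=Sg$ have the following properties.
\begin{enumerate}
\item[\rm(a)] $a\sqrt\sigma\in L^2(\Omega)$ and $\int_\Omega\sigma a^2\,dy\le\int_\Omega ag/|\Phi|\,dy$.
\item[\rm(b)] If a closed square $B$ contains $\supp g$, then $0$ and all values of $\omega$ outside $B$ lie in the convex hull of $\omega(\partial B)$.
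\item[\rm(c)] If $\supp g\subset B_1(x')$ and (\ref{A}) holds in $B_4(x')$, then
\begin{equation}
\sup_{\Rs^2}|\omega|+\Bigl(\int_\Omega\sigma a^2\,dy\Bigr)^{1/2}\le C\,\frac{\sup|g|}{|\Phi(x')|}.\label{c}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\eta_n\in C_0^\infty(\Omega)$ with $0\le\eta_n\le1$ and $\eta_n=1$ on $y(B_n(0))$. Put
\[
s_n=\max_{\supp\eta_n}\sigma,\qquad\sigma_n=\eta_n\sigma+(1-\eta_n)s_n .
\]
Let $\Lambda_n$ and $\Lambda_n^0$ be the operators (\ref{model}) on the whole $y$-plane with coefficients $\sigma_n$ and $s_n$. The symbol of $\Lambda^0_n$ is $p(\xi)=s_n(1-\xi_1^2)-i\xi_2$. The function $1/p$ is integrable near the two zeros $(\pm1,0)$ of $p$ and bounded elsewhere.

The Fourier multiplier $T=s_n(1-\xi_1^2)/p(\xi)$ has norm at most $1$ in $L^2$ and preserves real functions. The function $1-\sigma_n/s_n$ has compact support and values in $[0,1)$. Therefore
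\begin{equation}
F-(1-\sigma_n/s_n)TF=g/|\Phi|\label{neumann}
\end{equation}
has a unique solution $F\in L^2$, and $F$ has compact support. Define $h$ by $\hat h=\hat F/p$. Then $\Lambda^0_nh=F$ and $s_na=TF$, so $\Lambda_nh=g/|\Phi|$.

By parabolic regularity $h$ is smooth, and hence so is $F$. Thus $\hat F$ is a Schwartz function, and $\omega\to0$ at infinity by the Riemann--Lebesgue lemma. The functions $a$ and $h_2$ belong to $L^2$ and are orthogonal by Plancherel's theorem. Consequently
\begin{equation}
\int\sigma_na^2\,dy=\int ag/|\Phi|\,dy.\label{energy}
\end{equation}

Put $S_ng=|\Phi|h$. Then $\Lo S_ng=g$ in $B_n(0)$. If $v\in C_0^\infty$ is supported in $B_n(0)$ and $g=\Lo v$, then $F=\Lambda_n^0(v/|\Phi|)$ solves (\ref{neumann}), so $S_n\Lo v=v$. Lemma~\ref{hull} with $E=y(B)$ gives (b) for $S_n$.

Now let $g$ be as in (c), with $B_4(x')\subset B_n(0)$. The Cauchy--Schwarz inequality in (\ref{energy}), together with (\ref{harnack}), bounds $(\int\sigma_na^2dy)^{1/2}$ by the right-hand side of (\ref{c}). Lemma~\ref{local} gives the same bound for $\osc_{B_2(x')}\omega$. By (b), the convex hull of $\omega(B_2(x'))$ contains $0$ and all values of $\omega$. Hence $\sup|\omega|\le\osc_{B_2(x')}\omega$, and (\ref{c}) holds for $S_n$, with $\sigma_n$ in place of $\sigma$.

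A partition of unity now shows that for each compact set $Z$ and all large $n$,
\[
\sup|S_ng/\Phi|\le C_Z\sup|g|\qquad\text{whenever }\supp g\subset Z .
\]
By interior regularity, for each $g$ the sequence $S_ng$ is precompact in $C^\infty_{\rm loc}$. Take a diagonal subsequence over a countable family of test functions that is uniformly dense among those supported in each $B_j(0)$. Along it, $S_ng$ converges in $C^\infty_{\rm loc}$ for every $g$. The limit $Sg$ inherits both inversion identities, (b) and (c). Property (a) follows from (\ref{energy}) by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $|Sg|\le|\omega||\Phi|$. So by (\ref{c}), for fixed $x$ the functional $g\mapsto(Sg)(x)$ is a measure $\Go(x,\cdot)$, and its total variation in the interior of $B_1(x')$ is at most $C|\Phi(x)/\Phi(x')|$. The identity $S\Lo=1$ says that $\Lo^{\rm d}\Go(x,\cdot)=\delta_x$. If $x$ is not in the interior of $B_1(x')$, estimate (\ref{interior}) for $\Lo^{\rm d}$ gives (\ref{bound}).

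For the remaining $x$, multiply $u$ by a cutoff that equals $1$ on $B_1(x')$ and vanishes outside $B_2(x')$. Let $H$ be the retarded heat kernel of the resulting potential, so that $\Lo H=\Lo^{\rm d}H=-\delta$ in $B_1(x')$. By the maximum principle, $0\le H\le e^{2A}H_0$ there, where $H_0$ is the free heat kernel. The sum $\Go(x,\cdot)+H(x,\cdot)$ solves the homogeneous dual equation in the interior of $B_1(x')$, with $L^1$ norm at most $C$. Now (\ref{interior}) and (\ref{harnack}) give (\ref{bound}).

Finally, $\Lo S=1$ gives $\Lo_x\Go=\delta$ in the sense of distributions on $\Rs^4$. Thus $\Go$ off the diagonal, and $\Go+H$ near it, are locally bounded solutions of the homogeneous equations in both variables. They are therefore smooth, and each equation in (\ref{green}) holds for every fixed value of the other variable.
\end{proof}

\section{Behavior at infinity}

\begin{theorem}\label{decay}
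Let (\ref{A}) hold on all of $\Rs^2$, let $K\ge\sup\beta/\inf\beta$, and let $0<\alpha<1/K$. Then the Green's function of Theorem~\ref{main} satisfies
\begin{equation}
|\Go(x,x')|\le C(A,K,\alpha)\,\frac{|\Phi(x)|}{|\Phi(x')|}\Bigl((1+|x-x'|)^{-\alpha}+\Gamma(x-x')\Bigr).\label{dec}
\end{equation}
For each $x'$ it is the only solution of $\Lo_x\Go=\delta(x-x')$ with $\Go/\Phi\to0$ as $x\to\infty$.
\end{theorem}

For $u=0$ and $\Phi=e^{ix_1-x_2}$ one has $K=1$ and $\Go=\sin(x_1-x_1')/\pi(x_1-x_1')$ on the line $x_2=x_2'$. So no exponent above $1/K$ is possible in this case. We do not claim optimality for $K>1$.

In this section constants may also depend on $K$ and $\alpha$. By (\ref{A}) and (\ref{harnack}), $\Omega=\Rs^2$, and $1+|y(x)-y(\tilde x)|$ is comparable to $1+|x-\tilde x|$. Let $f=Sg$ with $\supp g\subset B_1(x')$. Translate $y$ so that $y(x')=0$; this only rotates $\omega$. Then multiply $y_2$ by $2K(\inf\beta)^2$. This does not affect $a$ or $\omega$, and up to a constant factor $\Lambda$ keeps its form, now with
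\begin{equation}
1/(2K)\le\sigma\le K/2.\label{sigma}
\end{equation}
Lemma~\ref{inverse}(a) is equivalent to
\begin{equation}
\int_{\Rs^2}ah_2\,dy\le0.\label{flux}
\end{equation}
Put $\Eo(R)=\int_{|y|>R}\sigma a^2\,dy$.

\begin{lemma}\label{step}
There are $N>2$ and $R_0$, depending only on $A,K,\alpha$, such that $\Eo(NR)\le N^{-2\alpha}\Eo(R)$ for $R\ge R_0$.
\end{lemma}

\begin{proof}
Fix $N>2$ with $(N/2)^{-2/K}<N^{-2\alpha}$. If the claim fails, there are $R_n\to\infty$ and data $u,\Phi,g$, depending on $n$ but with the same $A$ and $K$, such that $\Eo(R_n)=1$ and $\Eo(NR_n)>N^{-2\alpha}$. We show that at large scales $\omega$ becomes $K$-quasiregular. Put $z=y/R_n$, $D=\{|z|>1\}$ and
\[
w_n=\omega-c_n,\qquad a_n=R_na,\qquad b_n=R_nh_2,\qquad e_n=e^{iR_nz_1},
\]
with constants $c_n$ chosen below. For large $n$ we have $b_n=\sigma a_n$ in $D$, and both functions are bounded in $L^2(D,dz)$. Subscripts $1,2$ on $w$ and $\eta$ will denote $z$-derivatives.

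\emph{Compactness.} Away from $\supp g$, Lemma~\ref{local} bounds the oscillation of $\omega$ on a unit $y$-disc by $C$ times the $L^2$ norm of $a$ on the concentric disc of radius $C$. If $\tilde\omega$ is a mollification of $\omega$ at unit scale, then $|\nabla_y\tilde\omega|+|\omega-\tilde\omega|$ obeys the same bound. Hence on any compact subset of $D$, for large $n$, the Dirichlet integral of $\tilde\omega$ is at most $C$, and $\|\omega-\tilde\omega\|_{L^2(dz)}\le C/R_n$. Let $c_n$ be the mean of $\tilde\omega$ over $2<|z|<3$. By Rellich's theorem, along a subsequence $w_n\to w$ in $L^2_{\rm loc}(D)$, with $\nabla w\in L^2(D)$.

Subtract $\re(c_ne^{iy_1})$ from $h$, which changes neither $a$ nor $h_2$. Then $h=\re(w_ne_n)$ and $h_1=-\im(w_ne_n)$, and
\[
\partial_{z_1}w_n=-ia_n\bar e_n,\qquad\partial_{z_2}(w_n+\bar w_n\bar e_n^{\,2})=2b_n\bar e_n .
\]
Since $e_n^2\rightharpoonup0$, we obtain the weak limits in $L^2(D)$
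\begin{equation}
a_n\bar e_n\rightharpoonup iw_1,\qquad b_n\bar e_n\rightharpoonup\tfrac12w_2.\label{weak}
\end{equation}

\emph{Convergence of the Jacobians.} Integrate by parts in $y$, using $h_1^2-h^2=(hh_1)_1-ha$. For $\eta\in C_0^\infty(\Rs^2)$ this gives
\begin{equation}
\int\eta\,a_nb_n\,dz=\mathcal B_n(\eta):=-\int\bigl(\tfrac12\eta_{12}\,hh_1+\tfrac12\eta_2\,ha_n+\eta_1\,h_1b_n\bigr)dz.\label{B}
\end{equation}
Here
\[
hh_1=-\tfrac12\im(w_n^2e_n^2),\qquad ha_n=\re(\bar w_na_n\bar e_n),\qquad h_1b_n=\im(\bar w_nb_n\bar e_n).
\]
So whenever $\nabla\eta$ has compact support in $D$, (\ref{weak}) gives
\[
\mathcal B_n(\eta)\to\mathcal B(\eta):=\tfrac12\int\bigl(\eta_2\im(\bar ww_1)-\eta_1\im(\bar ww_2)\bigr)dz .
\]
Let $J=\im(\overline{w_1}w_2)$. For $\eta\in C_0^\infty(D)$ we have $\mathcal B(\eta)=\int\eta J\,dz$. In particular $\int_DJ\,dz\le1$, once we know that $J\ge0$, which follows from $a_nb_n\ge0$.

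The identity $\mathcal B(\eta)=\int\eta J\,dz$ also holds if $\eta$ vanishes near the closed unit disc and equals $1$ near infinity. To see this, apply it to $\eta(z)-\eta(z/r)$ and let $r\to\infty$. The term $\mathcal B(\eta(\cdot/r))$ is unchanged when a constant is added to $w$, so it tends to zero by Poincar\'e's inequality on annuli.

\emph{Distortion.} By (\ref{sigma}), $\sigma^2+\frac14\le\frac12(K+K^{-1})\sigma$, that is,
\begin{equation}
b_n^2+\tfrac14a_n^2\le\tfrac12(K+K^{-1})\,a_nb_n\qquad\text{in }D.\label{dist}
\end{equation}
Suppose that $v_n$ are real and $v_n\bar e_n\rightharpoonup v$ in $L^2(D)$. Expanding $\int\eta\,(v_n-2\re(ve_n))^2\ge0$ shows that $\liminf\int\eta v_n^2\ge2\int\eta|v|^2$ for $0\le\eta\in C_0^\infty(D)$. Apply this to (\ref{weak}) and pass to the limit in (\ref{dist}). We get
\[
|w_1|^2+|w_2|^2\le(K+K^{-1})J\qquad\text{a.e. in }D.
\]
In terms of the singular values of the differential, this means $|\partial_\tau w|^2\le KJ$ for every unit vector $\tau$.

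\emph{Decay.} Let $I(r)=\int_{|z|>r}J\,dz$ and let $\tau$ be the unit tangent of the circle $|z|=r$. For a.e.\ $r>1$, the identity for $\mathcal B$ with radial $\eta$ and Wirtinger's inequality give
\[
I(r)=-\frac12\oint\im(\bar w\,\partial_\tau w)\,ds\le\frac r2\oint|\partial_\tau w|^2ds\le-\frac{Kr}2I'(r).
\]
Hence $I(r)\le r^{-2/K}$.

Finally, take $0\le\eta\le1$ with $\eta=0$ for $|z|\le N/2$ and $\eta=1$ for $|z|\ge N$. By (\ref{flux}), and by (\ref{B}) applied to $1-\eta$,
\[
\Eo(NR_n)\le\int\eta a_nb_n\,dz\le-\int(1-\eta)a_nb_n\,dz=\mathcal B_n(\eta).
\]
The right-hand side tends to $\int\eta J\,dz\le(N/2)^{-2/K}<N^{-2\alpha}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decay}]
Normalize $g$ by $\sup|g|\le|\Phi(x')|$. Lemma~\ref{step} and (\ref{c}) give $\Eo(R)\le CR^{-2\alpha}$.

Let $R$ be large and $R\le r\le2R$. Cover $\partial B_r(x')$ by a chain of at most $CR$ squares $B_2$, with centres on this boundary and bounded overlap. By Lemma~\ref{local} and the Cauchy--Schwarz inequality,
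\[
(\osc_{\partial B_r(x')}\omega)^2\le CR\int_{B_{r+4}(x')\setminus B_{r-4}(x')}a^2\,dx .
\]
The average of the right-hand side over $r\in[R,2R]$ is at most $C\Eo(R/C)$. So for some $r$ the oscillation is at most $CR^{-\alpha}$. By Lemma~\ref{inverse}(b), $|\omega|\le CR^{-\alpha}$ outside $B_{2R}(x')$. Together with (\ref{c}), this bounds the total variation of $\Go(x,\cdot)$ in the interior of $B_1(x')$ by $C|\Phi(x)/\Phi(x')|(1+|x-x'|)^{-\alpha}$. The proof of Theorem~\ref{main} now gives (\ref{dec}).

For uniqueness, let $f$ be the real or imaginary part of the difference of two such Green's functions. Then $\Lo f=0$ and $f/\Phi\to0$. By (\ref{interior}), (\ref{harnack}) and (\ref{omega}), $\omega\to0$ at infinity. Lemma~\ref{hull}, with $E$ a single point, gives $\omega\equiv0$.
\end{proof}

\section{Jost solutions and the spectral parameter}\label{secjost}

For Jost solutions, monotonicity of the phase need not be assumed.

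\begin{corollary}\label{jost}
Let $u$ be real, smooth and bounded. Let $\Phi=e^{-i\bk x_1-\bk^2x_2}\chi$ be a solution without zeros, where $\bk_\Re\ne0$.
\begin{enumerate}
\item[\rm(i)] If a continuous branch of $\log\chi$ is bounded, then there is a unique Green's function for which (\ref{Green}) tends to zero as $x\to\infty$, and
\[
|G(x,x',\bk)|\le C\bigl((1+|x-x'|)^{-\alpha}+\Gamma(x-x')\bigr).
\]
Here $C$ and $\alpha>0$ depend only on $\bk$, $\sup|u|$ and $\sup|\log\chi|$.
\item[\rm(ii)] If $|u|\le M^2$, $|\partial_{x_1}\chi/\chi|\le M$ and $|\bk_\Re|\ge4M$, then Theorem~\ref{decay} applies and, with an absolute constant $C$,
\[
|\Go(x,x')|\le C\,|\Phi(x)/\Phi(x')|\,|x_2-x_2'|^{-1/2}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Conjugating $\Phi$ if necessary, assume $\bk_\Re<0$.

(i) By (\ref{interior}), $\mu$ is bounded; let $M=1+\sup|\mu|$. It remains to bound $\beta$ from below, for which we double the variable as in \cite{Kruzhkov}. Since $\log\chi$ is bounded, there is $\ell$ with $\varphi(s+\ell,x_2)-\varphi(s,x_2)\ge1$ for all $s,x_2$. In the slab $0\le d:=s'-s\le\ell$ put
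\[
Y=\varphi(s',x_2)-\varphi(s,x_2)-\psi(d),\qquad\psi(d)=\frac{e^{2Md}-1}{e^{2M\ell}-1},
\]
\[
\mathcal P=\partial_{x_2}-\partial_s^2-\partial_{s'}^2-2\re\mu(s,x_2)\,\partial_s-2\re\mu(s',x_2)\,\partial_{s'} .
\]
The function $Y$ is bounded, and it is nonnegative on both faces of the slab. By (\ref{phase}), $\mathcal PY\ge0$.

Let $q=2M+1$ and $\rho=2e^{q\ell}-e^{qd}\ge1$. Then $\mathcal P\rho\ge2q\ge\gamma\rho$ with $\gamma=qe^{-q\ell}$. The maximum principle gives $Y\ge-(\sup|Y|)\,e^{-\gamma(x_2-t_0)}\rho$ for $x_2\ge t_0$. Letting $t_0\to-\infty$ we get $Y\ge0$, and so $\beta\ge\psi'(0)>0$. Thus (\ref{A}) holds on $\Rs^2$, and Theorem~\ref{decay} applies.

(ii) Divide solutions by $e^{\bk_\Im x_1+\bk_\Im^2x_2}$ and pass to the variables
\[
\bigl(|\bk_\Re|(x_1+2\bk_\Im x_2),\ \bk_\Re^2x_2\bigr).
\]
The operator keeps its form, now with $|u|\le1/16$ and $|\mu-i|\le1/4$. Apply Theorem~\ref{decay} with $A=4/3$, $K=5/3$ and $\alpha=1/2$. Returning to the original variables multiplies the normalized Green's function by $|\bk_\Re|$, which gives the claim.
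\end{proof}

The hypotheses of Theorems~\ref{main} and~\ref{decay} leave the freedom of a function of two variables. Any smooth $\varphi$ with $\partial_{x_1}\varphi>0$ is the phase of a monotone solution for some real potential. Indeed, (\ref{phase}) determines $\re\mu$, integration in $x_1$ gives $\log|\Phi|$, and the real part of (\ref{ric}) defines $u$. Here is a class in which the potential is prescribed instead.

\begin{corollary}
Let $u=\sum_nu_n(x_2)e^{i\xi_nx_1}$, $\xi_n=2\pi n/\ell$, be real and smooth, with $\|u\|:=\sum_n\sup|u_n|<\infty$. Put
\[
d=\min_{n\in\mathbb Z}|\xi_n-2\bk_\Re|,\qquad\epsilon=\sum_{n\ne0}\frac{\sup|u_n|}{|\xi_n-2\bk_\Re|}.
\]
If $d>0$ and $8\epsilon\le d$, there is a solution with $|\mu+i\bk|\le2\epsilon$, and Theorem~\ref{decay} applies to it or to its conjugate.
\end{corollary}

\begin{proof}
Seek $\mu=-i\bk+v$, with $v=\sum_{n\ne0}v_n(x_2)e^{i\xi_nx_1}$. The compatibility condition for $\partial_{x_1}\log\Phi=\mu$ and (\ref{ric}) is
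\[
v_n'=-\xi_n(\xi_n-2\bk)v_n+i\xi_n(v^2-u)_n .
\]
For a bounded forcing term $i\xi_nF_n$, this linear equation has a unique bounded solution, and $\sup|v_n|\le\sup|F_n|/|\xi_n-2\bk_\Re|$. The norm $\|\cdot\|$ is submultiplicative. So the resulting map of $v$ sends the ball $\|v\|\le2\epsilon$ into the ball of radius $\epsilon+4\epsilon^2/d\le2\epsilon$, with Lipschitz constant $4\epsilon/d\le1/2$. Its fixed point gives a solution $\Phi$, smooth by parabolic regularity. Since $2\epsilon\le d/4\le|\bk_\Re|/2$, condition (\ref{A}) holds for $\Phi$ or $\overline\Phi$.
\end{proof}

For any $d_0>0$, the hypothesis holds for all sufficiently large $|\bk_\Re|$ with $d\ge d_0$, because $\epsilon\to0$ by dominated convergence. Moreover $K\to1$ in this limit. Neither the size of $u$ nor its dependence on $x_2$ is otherwise restricted.

\section{Pure soliton potentials}\label{secsol}

Let $\kappa_1<\dots<\kappa_{\No}$ and $\vartheta_n(x)=\kappa_nx_1+\kappa_n^2x_2$. Let $\Do$ be a real $\No\times N_b$ matrix of rank $N_b$ whose maximal minors $\Do_I$ are nonnegative. The soliton potential is $u=-2\partial_{x_1}^2\log\tau$, where
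\[
\tau=\sum_{|I|=N_b}\Do_I\prod_{m<n,\ m,n\in I}(\kappa_n-\kappa_m)\prod_{n\in I}e^{\vartheta_n}.
\]
The terms of this sum, divided by $\tau$, form a probability distribution on the sets $I$. Denote the average over it by $\langle\cdot\rangle$. The Jost and dual Jost solutions are $\Phi=e^{-i\bk x_1-\bk^2x_2}\chi$ and $\Psi=e^{i\bk x_1+\bk^2x_2}\xi$, with
\[
\chi=\Bigl\langle\prod_{n\in I}(\kappa_n+i\bk)\Bigr\rangle,\qquad\xi=\Bigl\langle\prod_{n\in I}(\kappa_n+i\bk)^{-1}\Bigr\rangle .
\]
Let $\xi_n$ and $\Psi_n$ now denote the residues of $\xi$ and $\Psi$ at $\bk=i\kappa_n$. The functions $\chi(x,i\kappa_n)$ and $i\xi_n(x)$ are real and bounded.

We quote the following from \cite[Sections 2 and 3]{BPP1}; it requires no positivity beyond $\tau\ne0$. One has
\begin{equation}
\chi(x,\bk)\xi(x',\bk)=1+\sum_n\frac{\chi(x,i\kappa_n)\xi_n(x')}{\bk-i\kappa_n},\qquad\sum_n\Phi(x,i\kappa_n)\Psi_n(x')=0.\label{hirota}
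\end{equation}
With $X_2=x_2-x_2'$, a solution of $\Lo_x\Go=\delta(x-x')$ is $\Go_{\rm c}+\Go_{\rm d}$, where
\begin{align*}
\Go_{\rm c}&=-\frac{\sgn X_2}{2\pi}\int ds\,\theta\bigl((s^2-\bk_\Re^2)X_2\bigr)\Phi(x,s+i\bk_\Im)\Psi(x',s+i\bk_\Im),\\
\Go_{\rm d}&=i\theta(-X_2)\sum_{\kappa_n<\bk_\Im}\Phi(x,i\kappa_n)\Psi_n(x').
\end{align*}
We write $G_{\rm c}$ and $G_{\rm d}$ for the normalizations (\ref{Green}), and take $\bk_\Im\ne\kappa_n$ for all $n$. The bound below passes to the one-sided limits on the excluded lines.

\begin{theorem}
For every such $\Do$ there is a constant $C$, independent of $x$, $x'$ and $\bk$, such that
\[
|G_{\rm c}+G_{\rm d}|\le(4\pi|x_2-x_2'|)^{-1/2}+C .
\]
For $\bk_\Re\ne0$, Theorem~\ref{decay} applies to $\Phi(\cdot,\bk)$ or its conjugate, and its Green's function is $\Go_{\rm c}+\Go_{\rm d}$.
\end{theorem}

\begin{proof}
\emph{Continuous part} (compare \cite{Wu1}). Put $X_1=x_1-x_1'+2\bk_\Im X_2$, $\epsilon_n=\bk_\Im-\kappa_n$ and
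\[
m(s)=\theta\bigl((s^2-\bk_\Re^2)X_2\bigr)e^{(\bk_\Re^2-s^2)X_2}.
\]
By (\ref{hirota}),
\[
|G_{\rm c}|=\frac1{2\pi}\Bigl|\int m(s)e^{-isX_1}\Bigl(1+\sum_n\frac{\chi(x,i\kappa_n)\xi_n(x')}{s+i\epsilon_n}\Bigr)ds\Bigr| .
\]
The function $m$ is even, lies in $[0,1]$, and has variation at most $2$ on $(0,\infty)$. Since $|s^2-\bk_\Re^2|\ge(|s|-|\bk_\Re|)^2$, we have $\int m\,ds\le(\pi/|X_2|)^{1/2}$. Furthermore,
\[
\int\frac{m(s)e^{-isX_1}}{s+i\epsilon}\,ds=-2i\int_0^\infty m(s)\Bigl(\frac{\epsilon\cos sX_1}{s^2+\epsilon^2}+\frac{s^2}{s^2+\epsilon^2}\,\frac{\sin sX_1}s\Bigr)ds .
\]
This is bounded by an absolute constant. Indeed, the first term contributes at most $\pi/2$ to the integral. In the second, $ms^2/(s^2+\epsilon^2)$ has variation at most $3$, and $\sin(sX_1)/s$ has a uniformly bounded primitive.

\emph{Discrete part.} By (\ref{hirota}) we may assume $\kappa_j<\bk_\Im<\kappa_{j+1}$ with $1\le j<\No$. Put $p_n=\Phi(x,i\kappa_n)$ and $q_n=i\Psi_n(x')$, so that $|p_nq_n|\le Ce^{\vartheta_n(x-x')}$. As $x$ and $x'$ vary, the vectors $p$ and $q$ span two fixed subspaces of $\Rs^{\No}$, which are orthogonal by (\ref{hirota}).

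A nonzero vector of minimal support in a subspace is called elementary. Up to scalar factors there are finitely many of them. By \cite{Rock}, every vector of the subspace is a sum of at most $\No$ elementary vectors whose nonzero entries have the same signs as the corresponding entries of the vector. In particular, the summands are dominated by the vector entrywise.

Let $p'$ and $q'$ be such summands of $p$ and $q$. By finiteness, all nonzero products $p'_nq'_n$ are comparable in modulus, with a constant depending only on the two subspaces. Their sum is zero. So if $\sum_{n\le j}p_n'q_n'\ne0$, nonzero products occur both at some $l\le j$ and at some $n>j$. Consequently
\begin{equation}
\Bigl|\sum_{n\le j}p_nq_n\Bigr|\le C\sum_{l\le j<n}\exp\min\{\vartheta_l(x-x'),\vartheta_n(x-x')\}.\label{min}
\end{equation}
Bound each minimum by the convex combination in which $x_1-x_1'$ has coefficient $\bk_\Im$. For $X_2<0$ this gives
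\[
|G_{\rm d}|\le C\sum_{l\le j<n}\exp\Bigl(\bigl[\bk_\Re^2+(\bk_\Im-\kappa_l)(\kappa_n-\bk_\Im)\bigr]X_2\Bigr)\le C .
\]

\emph{Identification.} Fix $\bk$ with $\bk_\Re\ne0$. The function $\tau$ is the Wronskian of the functions $\sum_n\Do_{ni}e^{\vartheta_n}$, $1\le i\le N_b$. Up to sign, $\tau\Phi$ is the Wronskian of these functions and $e^{-i\bk x_1-\bk^2x_2}$. Jacobi's identity for Wronskians gives
\[
\im(\overline\Phi\,\partial_{x_1}\Phi)=-\bk_\Re\,\bigl|e^{-i\bk x_1-\bk^2x_2}\bigr|^2\Bigl\langle\prod_{n\in I}|\kappa_n+i\bk|^2\Bigr\rangle .
\]
The average is at least $|\bk_\Re|^{2N_b}$, while $u$, $\chi$ and $\partial_{x_1}\chi$ are bounded. Hence $|\chi|$ is bounded below, and (\ref{A}) holds on $\Rs^2$ for $\Phi$ or $\overline\Phi$.

The formula for $G_{\rm c}$ shows that $G_{\rm c}=O(|X_2|^{-1/2})$, and an integration by parts shows that $G_{\rm c}=O(|X_1|^{-1})$. By (\ref{min}), there is $c>0$ such that $G_{\rm d}$ is dominated by a finite sum of terms $\exp(-\bk_\Re^2|X_2|-c|(\vartheta_l-\vartheta_n)(x-x')|)$ with $l<n$. So both parts tend to zero as $x\to\infty$, and the uniqueness statement of Theorem~\ref{decay} completes the proof.
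\end{proof}

\end{document}
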